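# Analog-to-Digital Conversion without Exact Adders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beta-encoders reach exponential accuracy in the bit rate with imprecise comparators, and the golden ratio encoder tolerates imprecise multipliers as well. Both depend on exact adders. This paper determines what is possible when the adders have gain errors too. We prove that with $H$ components whose gains fluctuate by a relative amount $\delta$, the number of clock cycles needed to resolve $n$ bits of the input is of the order $n+n^2/(H\log(1/\delta))$. The lower bound holds for every architecture and every decoder, and it persists for random inputs and independent random errors. Hence no fixed circuit of this kind is exponentially accurate, and the best possible error after $N$ cycles is $\exp(-\Theta(\sqrt N))$. A feedback version of the golden ratio encoder attains this rate, although none of its gains, weights, offsets or thresholds is known precisely.

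## I. Introduction

A Nyquist-rate analog-to-digital (A/D) converter receives a number $x\in[0,1]$ and describes it by a stream of bits, one per clock cycle. After $N$ cycles there are only $2^N$ possible outputs, so the worst-case error is at least $2^{-N-1}$. The binary expansion of $x$ meets this bound. A circuit that computes it needs perfect parts, however, since one wrong decision of the comparator can never be repaired. The basic question about robust conversion is whether the error can still decay exponentially in $N$ when the parts are imprecise.

Progress on this question has come from removing the precise parts one at a time. Daubechies, DeVore, Güntürk and Vaishampayan [1] removed the precise comparator. Their *beta-encoder* runs the recursion $u_{k+1}=\beta(u_k-b_k)$ with $1<\beta<2$, and its error is $O(\beta^{-N})$ even if the threshold that selects $b_k\in\{0,1\}$ fluctuates. A variant appears in [2]. The multiplier $\beta$ must still be known, or be stable enough to be recovered from the output [3]. Daubechies, Güntürk, Wang and Yılmaz [4] then removed the precise multiplier. Their *golden ratio encoder* (GRE) runs

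$$u_{k+2}=u_{k+1}+u_k-b_k \tag{1}$$

and produces an expansion in base $\phi=(1+\sqrt5)/2$. Multipliers are used only to select $b_k$. The GRE is *strongly robust*: its parameters may change in every cycle, and one decoder works for all of them.

The precise part that remains is the adder. The GRE is accurate because the coefficients in (1) are exactly $\pm1$. If the sum is perturbed in each cycle, the error stops decreasing at the level of the perturbation [4, Section III-D]. Some remedies are known. Ward [5] recovers constant leak factors from test inputs, and circuit designers cancel constant gain errors by passing several signals through the same element [6], [7]. These methods need the error to be the same from one use to the next. This assumption fails for errors that drift or depend on the signal.

It is therefore natural to ask whether exact addition is an accident of the known schemes or a necessity. To our knowledge no lower bound addresses this. The bounds in [8], [9] come from restrictions on the decoder, and they do not exclude exponential accuracy.

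In this paper we show that exact addition is necessary, and we find the order of accuracy that can be reached without it. We give each arithmetic component one gain $g\in[1-\delta,1+\delta]$, which may change at every use. For adders we allow the two mildest forms of this error, $g(u+v-w)$ and $u+gv$. The first keeps an exact null, and the second leaves a stored value intact. Suppose that a circuit has $H$ such components, may use an exact adder $E$ times in addition, and determines $x$ within $2^{-n}$ in $N$ cycles. We prove that

$$n\le C\left(E+\sqrt{HN\log(1/\delta)}+\log(1/\delta)\right). \tag{2}$$

No restriction is placed on the wiring, the digital logic or the decoder. In particular, a fixed circuit can be exponentially accurate only if it performs a number of exact additions proportional to $N$, as the GRE does. With $E=0$ the error is at least $\exp(-C\sqrt N)$. We then construct a converter that matches this bound.

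The proof of (2) compares two counts. An inexact operation yields $O(\log(1/\delta))$ bits of information. On the other hand, a circuit can learn $x$ to high precision only through approximate linear relations, with small integer coefficients, among its signals. If few such relations hold at precision $2^{-j}$, then either $x$ is unusually close to a fraction of small height, or $x$ can be moved without disturbing any measurement. So about $n$ independent relations must hold at each of about $n$ scales. Each relation at each scale costs one bit of information about the circuit's own errors.

The paper is organized as follows. Section II defines the model and reduces it to a weighing problem. Section III proves the lower bound. Section IV presents the matching converter and determines the order of the optimal conversion time. Section V discusses two neighboring error models.

## II. Converters, Components and Robustness

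### A. Basic Notions

Throughout, $\log$ is the logarithm to base 2. The output of an imprecise converter depends on the input $x\in[0,1]$ and on the sequence $\mathbf g$ of gains that occur during the run. We write $\mathcal E_N(x,\mathbf g)$ for its first $N$ bits. The *distortion* of a decoder $D_N:\{0,1\}^N\to\mathbb R$ is

$$\sup_{x}\ \sup_{\mathbf g}\ |x-D_N(\mathcal E_N(x,\mathbf g))|,$$

where $\mathbf g$ ranges over all admissible sequences. This is the setting of strong robustness in [4]. We say that the converter *resolves $n$ bits in $N$ cycles* if some decoder has distortion at most $2^{-n}$. Counting outputs shows that $N\ge n-1$ in this case.

### B. A Computational Model with Inexact Adders

We use the directed acyclic graph model of [4], with a gain attached to every arithmetic component. Fix integers $A\ge3$ and $R\ge2$, and a tolerance $0<\delta\le1/2$. The *components* are the following.

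1. The *summing amplifier* outputs $g\kappa(c_1u_1+\dots+c_ku_k)$. Here $\kappa$ is a real nominal gain and the weights $c_i$ are integers with $\sum|c_i|\le A$. The case $k=1$ is a constant multiplier.
2. The *accumulator* outputs $u\pm gv$, with the sign set by a switch.
3. The *pair multiplier* outputs $guv$.
4. The *quantizer* outputs $q_\tau(gu)$, where $q_\tau(z)=1$ if $z\ge\tau$ and $q_\tau(z)=0$ otherwise.

At each use of a component, $g$ may be any number in $[1-\delta,1+\delta]$.

Everything that only moves a signal is exact: wires, replicators, delays and switches. There are $R$ exact references $r_1,\dots,r_R$, which include $0$ and $1$. The input $x$ is available in every cycle, and each delay initially holds $x$ or a reference. A digital controller with unlimited memory reads the quantizers, sets the switches and chooses the output bit. A bit enters the analog part by switching between the references $0$ and $1$.

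A *converter* is a fixed network of these elements that is acyclic within each clock cycle. We write $H$ for the number of components of types 1–4. To measure the value of exact addition, we also permit *exact adders*, which are summing amplifiers with $g=\kappa=1$. We write $E$ for a bound on the number of times they are used in a run.

**Examples.** Successive approximation, beta-encoders and $\Sigma\Delta$ modulators with constant input all fit this model. The GRE of [4] is a converter with $H=O(1)$ and $E=O(N)$. Circuits in which every arithmetic result has an arbitrary small relative error are covered as well. That is the standard model of floating-point arithmetic, and it has been used to prove that certain polynomials cannot be evaluated accurately [10].

### C. Weighing Procedures

The lower bound is easier to prove for a more powerful device. Picture a perfect balance, a few standard weights, and sand that can be poured only approximately.

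**Definition 1.** A *procedure* with tolerance $\delta$ maintains a list of real *signals*, which initially consists of $x$ and the references. It has three operations.

- *Read.* Choose signals $s_i$ and integers $c_i$ with $\sum|c_i|\le A$. Put $L=\sum c_is_i$, and observe $Y=e^{\xi}L$, where $|\xi|\le\delta$.
- *Write.* Choose a signal $s$ and a real number $w$. Append the signal $s+(1+\theta)w$, where $|\theta|\le\delta$.
- *Exact sum.* Choose $s_i$ and $c_i$ as for a read, and append the signal $\sum c_is_i$.

Each choice is a measurable function of the earlier readings, and so is the final estimate $\hat x$. A *$(K,E)$-procedure* uses at most $K$ reads and writes in total, and at most $E$ exact sums.

**Proposition 1.** *Consider a converter with $H$ components and tolerance $\delta$ that runs for $N$ cycles, together with a decoder. There is a $(3HN,E)$-procedure with tolerance $\delta/4$, each run of which reproduces an admissible run of the converter and returns the output of the decoder.*

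*Proof.* Process the components in the order of the graph, cycle by cycle.

- For a summing amplifier, read $\sum c_iu_i$ and write $\kappa Y$ on the reference $0$.
- For an accumulator, read $v$ and write $\pm Y$ on $u$.
- For a pair multiplier, read both factors and write the product of the readings on $0$.
- For a quantizer, read $u$ and compare $Y$ with $\tau$.

Exact adders become exact sums. The procedure knows all quantizer outputs, so it can follow the controller and evaluate the decoder. Each resulting gain is a product of at most two factors $e^\xi$ and one factor $1+\theta$, with $|\xi|,|\theta|\le\delta/4$. It therefore lies in $[1-\delta,1+\delta]$. ∎

## III. The Lower Bound

Fix a $(K,E)$-procedure with $K\ge1$ and tolerance $\delta\le1/2$. We may assume that it performs exactly $K$ reads and writes, numbered $1,\dots,K$. Let $x$ be uniform on $[0,1]$. Let $\xi_t$ and $\theta_t$, $1\le t\le K$, be uniform on $[-\delta,\delta]$, with all variables independent. Operation $t$ uses $\xi_t$ if it is a read and $\theta_t$ if it is a write. Put

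$$\omega=(x,\theta_1,\dots,\theta_K)\in\Omega=[0,1]\times[-\delta,\delta]^K .$$

The list of readings is called the *record*. It determines all choices of the procedure. Once the record is fixed, each signal is an affine function of $\omega$, and so is the quantity $L_t$ measured by read $t$. If $L_t$ vanishes identically, then $Y_t=0$. Otherwise $Y_t\ne0$ almost surely. Define

$$P_t=\{\omega\in\Omega:\ e^{-\delta}\le L_s(\omega)/Y_s\le e^{\delta}\text{ for every read } s\le t\text{ with }Y_s\ne0\}.$$

This is a convex polytope. We write $V=\operatorname{vol}P_K/\operatorname{vol}\Omega$.

### A. The Information in a Record

We need the degree one case of an inequality of Carbery and Wright [11]. There is an absolute constant $C_0$ with the following property. If an affine function $L$ has root mean square $\sigma>0$ on a convex body, then for every $z>0$ the proportion of the body on which $|L|\le z\sigma$ is at most $C_0z$.

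**Lemma 2.** *Given the record, $\omega$ is uniform on $P_K$. Moreover, $\mathbf E\,V^{-1/2}\le(C_1/\delta)^K$ for an absolute constant $C_1\ge1$.*

*Proof.* Suppose that $\omega$ is uniform on $P_{t-1}$ given the readings before $t$. Nothing changes at step $t$ unless it is a read with $L_t\not\equiv0$. In that case, given $\omega$ and the past, the pair $(\operatorname{sign}Y_t,\ln|Y_t|)$ has the constant density $1/(2\delta)$ on the set where $e^{-\delta}\le L_t(\omega)/Y_t\le e^\delta$. By Bayes' rule, the new conditional law of $\omega$ is uniform on $P_t$.

Let $\pi(y)$ be the proportion of $P_{t-1}$ on which $e^{-\delta}\le L_t/y\le e^\delta$. Then $\operatorname{vol}P_t/\operatorname{vol}P_{t-1}=\pi(Y_t)$. Given the past, $Y_t$ has density $\pi(y)/(2\delta|y|)$. Let $\sigma$ be the root mean square of $L_t$ on $P_{t-1}$. The inequality quoted above and Chebyshev's inequality give

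$$\pi(y)\le\min\{2C_0|y|/\sigma,\ 4\sigma^2/y^2\}.$$

Therefore

$$\mathbf E\left[\pi(Y_t)^{-1/2}\,\middle|\,\text{past}\right]=\frac1{2\delta}\int_{\mathbb R}\pi(y)^{1/2}\,\frac{dy}{|y|}\le\frac{2\sqrt{2C_0}+2}{\delta}.$$

Multiplying these bounds over $t$ proves the lemma. ∎

### B. Relations at All Scales

For a write $t$ with amount $w_t$, let $z_t=(1+\theta_t)w_t$. Every signal is an integer combination of $x$, the references and the $z_t$. Let $M_{st}\in\mathbb Z$ be the coefficient of $z_t$ in $L_s$.

For real $j$, call a read *small at scale $j$* if $|Y_s|\le2^{-j}$, and call a write small at scale $j$ if $|w_t|\le2^{-j}$. The other reads and writes are *large*. Define

$$\rho(j)=\operatorname{rank}\,(M_{st}:\ s\text{ a small read},\ t\text{ a large write}).$$

This is the number of independent combinations of large increments that have been balanced to precision $2^{-j}$. The next lemma shows that each of them costs one bit of information at each scale.

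**Lemma 3.** $\displaystyle\int_{\mathbb R}\rho(j)\,dj\le\log(1/V)+K.$

*Proof.* Discard the writes with $w_t=0$, which are never large. Then discard the reads with $Y_s=0$, whose rows now vanish. Order the rows of $M$ by increasing $|Y_s|$ and the columns by decreasing $|w_t|$. Then $\rho(j)$ is the rank of an upper left corner of $M$.

Gaussian elimination gives the Bruhat form $\Pi=T_1MT_2$. Here $T_1$ is lower triangular, $T_2$ is upper triangular, both are invertible, and $\Pi$ is a $0$–$1$ matrix with at most one $1$ in each row and column. Corresponding upper left corners of $M$ and $\Pi$ have equal rank. Hence $\rho(j)$ counts the positions with $\Pi_{st}=1$ and $|Y_s|\le2^{-j}<|w_t|$.

Let $I_0$ and $J_0$ be the rows and columns of the positions with $\Pi_{st}=1$ and $|Y_s|<|w_t|$. Then

$$\int\rho(j)\,dj=\log\frac{\prod_{t\in J_0}|w_t|}{\prod_{s\in I_0}|Y_s|}.$$

Since $\det\Pi_{I_0,J_0}\neq0$, the Cauchy–Binet formula provides sets $I,J$ of the same size for which the three minors $\det(T_1)_{I_0,I}$, $\det M_{I,J}$ and $\det(T_2)_{J,J_0}$ are nonzero. By triangularity there are bijections $I_0\to I$ and $J_0\to J$ that do not move any index later in the order. Thus

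$$\prod_{I}|Y_s|\le\prod_{I_0}|Y_s|,\qquad \prod_{J}|w_t|\ge\prod_{J_0}|w_t|.$$

Fix all coordinates of $\omega$ except the $\theta_t$ with $t\in J$. The affine map from these coordinates to $(L_s)_{s\in I}$ has Jacobian of modulus $|\det M_{I,J}|\prod_J|w_t|$. This is at least $\prod_J|w_t|$, because $M$ is an integer matrix. On $P_K$, each $L_s$ lies in an interval of length at most $3\delta|Y_s|$. Fubini's theorem now gives

$$V\le\frac{\prod_I3\delta|Y_s|}{\prod_J2\delta|w_t|}\le2^{K}\,2^{-\int\rho(j)\,dj}.\qquad∎$$

### C. A Dichotomy at One Scale

Put $\Lambda=2A+2$.

**Lemma 4.** *Fix the record, a scale $j$ and an integer $m\ge E+\rho(j)$. Let $h=2^{-j}$. Then at least one of the following holds.*

*(a) There is a vector $\mathbf v\in\mathbb R^{K+1}$ with first coordinate $1$ and the following properties. When $\omega$ moves with velocity $\mathbf v$, every signal changes with speed at most $\Lambda^m$, the quantities $L_s$ of the small reads stay constant, and $\theta_t$ stays constant unless $t$ is a large write.*

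*(b) There are integers $p_0\ne0,p_1,\dots,p_R$ of modulus at most $\Lambda^{m+1}$ such that*

$$|p_0x+p_1r_1+\dots+p_Rr_R|\le2Kh\Lambda^{m+1}\quad\text{for all }\omega\in P_K .$$

*Proof.* Attach each signal created by a small write to the signal on which it was written. Following these attachments leads from any signal to its *root*. A root is $x$, a reference, or the result of a large write or an exact sum. On all of $\Omega$, a signal differs from its root by at most $2Kh$.

Introduce one unknown for each root. Take the linear form $s_{\rm new}-\sum c_is_i$ for each exact sum and the form $\sum c_is_i$ for each small read, and replace every signal in them by its root. This gives an integer matrix $(\mathbf a\,|\,B\,|\,F)$. The column $\mathbf a$ belongs to $x$, the columns of $F$ belong to the references, and those of $B$ belong to the other roots. Each row has $\ell^1$-norm at most $A+1$. Consequently every minor of order $k$ has modulus at most $(A+1)^k$.

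We first compute the rank of $B$. Set the unknowns for $x$ and the references to zero. Going through the signals in order of creation, we see that the solutions of the equations for the exact sums are parametrized bijectively by the increments $z_t$ of the large writes. In these coordinates the form of a small read $s$ is $\sum_{t\text{ large}}M_{st}z_t$. If there are $\ell$ large writes and $E'\le E$ exact sums, then $B$ has $\ell+E'$ columns and a kernel of dimension $\ell-\rho(j)$. Hence

$$k:=\operatorname{rank}B=E'+\rho(j)\le m .$$

*Case 1: $\mathbf a$ lies in the column space of $B$.* Apply Cramer's rule to a nonsingular $k\times k$ submatrix of $B$. This gives a solution $\Delta$ of $\mathbf a+B\Delta=0$ whose nonzero entries are, up to sign, quotients of minors of order $k$. The denominator is a nonzero integer, so the entries have modulus at most $\Lambda^m$.

Assign velocity $1$ to $x$, velocity $0$ to the references, and the velocities $\Delta$ to the other roots. Give each remaining signal the velocity of its root. For a large write $t$, let $\theta_t$ move with the velocity of the new signal minus that of the old one, divided by $w_t$. Keep the other $\theta_t$ fixed. By induction on the order of creation, every signal then moves with its assigned velocity. The equations for the small reads show that their $L_s$ stay constant. This is (a).

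*Case 2: $\mathbf a$ does not lie in the column space of $B$.* Choose $k$ independent columns of $B$. Together with $\mathbf a$, they contain a nonsingular submatrix of order $k+1$. Let $\mathbf y$ be the vector of cofactors of its column $\mathbf a$, extended by zeros. Then $\mathbf y$ has at most $k+1$ nonzero entries, which are integers of modulus at most $(A+1)^k$. We have $p_0:=\mathbf y^\top\mathbf a\ne0$. Also $\mathbf y^\top B=0$, since the chosen columns span the column space of $B$. Put $(p_1,\dots,p_R)=\mathbf y^\top F$. All the $p_i$ have modulus at most $(k+1)(A+1)^{k+1}\le\Lambda^{m+1}$.

Now evaluate the rows at the actual values of the roots, for some $\omega\in P_K$. Before the signals are replaced by their roots, the form of an exact sum is zero and that of a small read has modulus at most $2h$. The replacement changes each by at most $2AKh$. So every row has modulus at most $2(A+1)Kh$. Combining the rows with the coefficients $\mathbf y$ gives (b). ∎

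### D. The Cost of Precision

**Theorem 5.** *There is a constant $C=C(A,R)$ with the following property. Let $0<\varepsilon\le1/2$, and suppose that*

$$n\ge C\left(E+\sqrt{K\log(1/\delta)}+\log\frac1{\delta\varepsilon}\right). \tag{3}$$

*Then every $(K,E)$-procedure with tolerance $\delta$ satisfies $\mathbf P(|\hat x-x|\le2^{-n})\le\varepsilon$.*

*Proof.* Put

$$W=K+2K\log\frac{C_1}\delta+2\log\frac4\varepsilon,\qquad m=\left\lfloor E+\frac{3W}n\right\rfloor,$$

$$\eta=\frac{\varepsilon}{4(K+1)},\qquad J=\left\lceil\frac4\varepsilon\right\rceil .$$

We will need the two inequalities

$$4K\,(3\Lambda^{m+1})^{R+2}\,2^{-n/3}\le\frac\varepsilon4,\qquad 3J\,2^{-n}\le\frac{\eta\delta\,2^{-2n/3}}{4\Lambda^{m+1}}. \tag{4}$$

Both hold if $n\ge C_2(m+\log(K/\delta\varepsilon))$ for a suitable $C_2=C_2(A,R)$. Write $S=\sqrt{K\log(1/\delta)}\ge1$. Then $W=O(S^2+\log(1/\varepsilon))$. For $C\ge1$, condition (3) gives $W/n=O(S)$, so $m\le E+O(S)$. Since $\log K\le2S$, the inequalities (4) follow from (3) once $C$ is large.

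We set aside three events, each of probability at most $\varepsilon/4$.

1. The record has $\int\rho(j)\,dj>W$. Its probability is bounded by Lemmas 2 and 3 and Markov's inequality.
2. The input lies in the set $\mathcal X$ of all $x$ with $|p_0x+\sum p_ir_i|\le2K2^{-n/3}\Lambda^{m+1}$ for some integers $p_0\ne0,p_1,\dots,p_R$ of modulus at most $\Lambda^{m+1}$. This set is a union of at most $(3\Lambda^{m+1})^{R+1}$ intervals, so the first inequality in (4) bounds its measure.
3. The point $\omega$ is not *central*. We call $\omega\in P_K$ central if $x\le1-\eta$, if $|\theta_t|\le(1-\eta)\delta$ for all writes, and if $|\ln(L_s(\omega)/Y_s)|\le(1-\eta)\delta$ for all reads with $Y_s\neq0$. For the true $\omega$, the last quantity is $|\xi_s|$. So this event has probability at most $(K+1)\eta$.

Fix a record outside the first event. There is $j\in[n/3,2n/3]$ with $\rho(j)\le3W/n$. Apply Lemma 4 at this scale, with $h=2^{-j}$. If (b) holds, then $x\in\mathcal X$ throughout $P_K$, and we are in the second event.

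Suppose that (a) holds. We claim that for every central $\omega$,

$$\omega+\lambda\mathbf v\in P_K\qquad\text{for }\ 0\le\lambda\le\frac{\eta\delta h}{4\Lambda^{m+1}}. \tag{5}$$

Indeed, $x$ increases by at most $\eta$. For a large write, $\theta_t$ changes by at most $2\lambda\Lambda^m/h\le\eta\delta$. The quantities $L_s$ of the small reads do not change. For a large read we have $|L_s(\omega)|\ge h/2$, and $L_s$ changes by at most $A\lambda\Lambda^m$. Its relative change is thus at most $\eta\delta/4$, and $\ln(L_s/Y_s)$ changes by at most $\eta\delta$. This proves (5).

The estimate $\hat x$ is fixed by the record. Let $G$ be the set of central points with $|x-\hat x|\le2^{-n}$. The $J$ translates

$$G+3i\,2^{-n}\,\mathbf v,\qquad 0\le i<J,$$

are disjoint, because their first coordinates lie in disjoint intervals. They are contained in $P_K$, by (5) and the second inequality in (4). By Lemma 2, the conditional probability of $G$ is at most $1/J\le\varepsilon/4$. Adding the three exceptional events completes the proof. ∎

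**Corollary 6.** *There is a constant $C=C(A,R)$ such that every converter with $H\ge1$ components and tolerance $\delta$ that resolves $n$ bits in $N$ cycles satisfies (2).*

*Moreover, consider a fixed converter without exact adders. There are a constant $C'$ and a choice of independent random admissible gains such that, for uniformly distributed $x$ and any decoders $D_N$, almost surely*

$$|x-D_N(\mathcal E_N(x,\mathbf g))|>2^{-C'\sqrt N}\quad\text{for all large }N .$$

*Proof.* For the first claim, combine Proposition 1 with Theorem 5 for $\varepsilon=1/2$. If (2) fails, some admissible run has error greater than $2^{-n}$.

For the second, use the gains produced by the simulation in Proposition 1. Take $\varepsilon=N^{-2}$ and apply the Borel–Cantelli lemma. ∎

**Remarks.**

1. The constant does not depend on the values of the references. Suppose that a converter enters a conversion with arbitrary numbers, independent of $x$, stored in its delays. We may reveal them to the decoder and count them as references. So no amount of earlier calibration changes the exponent $\sqrt N$ for a fixed circuit.
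2. The restriction to integer weights costs little. If the weights of an amplifier are arbitrary constants known only within some positive tolerance, they may be rational, and their common denominator can be absorbed into $\kappa$.

## IV. The Balanced Golden Ratio Encoder

We now construct a converter that attains the bound. It carries out each addition in (1) by feedback, as in iterative refinement [12]. Unknown weights are cancelled by substitution, as in Borda's method of weighing with an unequal balance.

In this section $\delta\le1/100$, and we allow more errors than in Section II. The summing amplifier outputs $gZ(u,v,w)$, where

$$Z(u,v,w)=\alpha_0+\alpha_1u+\alpha_2v-\alpha_3w .$$

The $\alpha_i$ are unknown constants with $|\alpha_0|\le\delta$ and $|\alpha_i-1|\le\delta$ for $i=1,2,3$. The threshold of the quantizer may also fluctuate by $\delta$.

### A. The Scheme

To *balance* one argument of $Z$, keep the other two fixed and start this argument at $0$. Then feed the output of the amplifier to an accumulator $\mu$ times. Subtract it from the argument in the first or second position, and add it in the third. Each step multiplies $Z$ by a factor $1-\alpha_igg'$, whose modulus is at most $(1+\delta)^3-1\le4\delta$.

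Given $a,b,c$, perform four balancings in turn, each on the underlined argument:

$$Z(a,0,\underline{p}),\qquad Z(b,\underline{v},p),\qquad Z(c,v,\underline{p'}),\qquad Z(\underline{d},0,p'). \tag{6}$$

**Lemma 7.** *If $|a|,|c|\le2.1$ and $b\in\{0,1\}$, then*

$$|d-(a-b+c)|\le30(4\delta)^\mu .$$

*All signals that occur have modulus less than $7$.*

*Proof.* If a balancing starts from the value $Z_0$, its adjustable argument never exceeds $1.04|Z_0|/0.99$ in modulus. Applying this four times bounds the initial values in (6) by $2.2$, $3.4$, $5.8$ and $6.2$. This gives the bound on the signals. The final values $e_1,\dots,e_4$ of the four expressions have modulus at most $7(4\delta)^\mu$. The offset and the terms with $p$, $v$ and $p'$ cancel in the identity

$$e_4-e_3+e_2-e_1=\alpha_1\,(d-a+b-c),$$

and the claim follows. ∎

The *balanced GRE* sets $u_0=x$ and $u_1=0$. In step $k$ it uses a constant multiplier, an accumulator and a quantizer to compute

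$$b_k=q_\tau\big(g_1(u_k+g_2g_3\,\phi\,u_{k+1})\big),\qquad|\tau-1.3|\le\delta .$$

It then obtains $u_{k+2}$ from (6) with $(a,b,c)=(u_{k+1},b_k,u_k)$. The scheme needs five components, a bounded number of delays, and only the references $0$ and $1$.

### B. Stability and Approximation Error

**Proposition 8.** *If $30(4\delta)^\mu\phi^n\le1/100$, then for all $x\in[0,1]$ and all admissible errors,*

$$0\le x-\sum_{k=0}^{n-1}b_k\phi^{-k}\le2.4\,\phi^{-n}.$$

*Proof.* Let $\bar u_k$ solve (1) exactly, with the same initial values and the same bits. As in [4], we pass to the eigendirections of (1). Put

$$s_k=\bar u_k+\phi\,\bar u_{k+1},\qquad t_k=\bar u_k-\bar u_{k+1}/\phi .$$

Then $s_0=t_0=x$, and

$$s_{k+1}=\phi(s_k-b_k),\qquad t_{k+1}=(b_k-t_k)/\phi .$$

The second recursion keeps $t_k$ in $[-1,\phi]$.

Let $e=30(4\delta)^\mu$. We show by induction on $k\le n$ that

$$s_k\in[0,2.4],\qquad |u_i-\bar u_i|\le e(\phi^i-1)\quad\text{for }i\le k+1 .$$

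This is clear for $k=0$. Suppose that it holds for some $k<n$. The formulas

$$\bar u_k=\frac{s_k+\phi^2t_k}{1+\phi^2},\qquad\bar u_{k+1}=\frac{\phi(s_k-t_k)}{1+\phi^2}$$

give $|\bar u_k|,|\bar u_{k+1}|\le2$. The actual values $u_k$ and $u_{k+1}$ differ from these by at most $0.01$. Lemma 7 therefore applies, and

$$|u_{k+2}-\bar u_{k+2}|\le e(\phi^{k+1}-1)+e(\phi^k-1)+e=e(\phi^{k+2}-1).$$

The argument of $q_\tau$ differs from $u_k+\phi u_{k+1}$ by at most $0.13$, and hence from $s_k$ by at most $0.16$. So $b_k=1$ implies $s_k\ge1.13$, and $b_k=0$ implies $s_k\le1.47$. In both cases $s_k-b_k\in[0,1.47]$, and thus $s_{k+1}\in[0,2.4]$. This completes the induction.

The proposition follows from $s_n=\phi^n\big(x-\sum_{k<n}b_k\phi^{-k}\big)$. ∎

**Theorem 9.** *There are absolute constants $c,C>0$ such that, for $\delta\le1/100$, a converter with five components and a linear decoder has distortion at most*

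$$C\,2^{-c\min\{N,\ \sqrt{N\log(1/\delta)}\}}$$

*for every $N$. This holds for all admissible gains, weights, offsets and thresholds, and all signals stay bounded.*

*Proof.* Proposition 8 applies with $\mu=O(1+n/\log(1/\delta))$. Computing $n$ digits then takes $O(n\mu)=O(n+n^2/\log(1/\delta))$ cycles. Run the scheme for $n=1,2,4,\dots$ in succession, and emit $0$ in the cycles that produce no digit. The schedule is fixed, so the controller needs only counters, and the decoder knows where the digits are.

The rounds up to a given $n$ take $O(n+n^2/\log(1/\delta))$ cycles in total. Hence, once $N$ exceeds an absolute constant, the last round completed within $N$ cycles has $n\ge c'\min\{N,\sqrt{N\log(1/\delta)}\}$. The decoder uses the digits of that round. ∎

### C. The Optimal Conversion Time

Return to the model of Section II, without exact adders. Let $N_*(n,H,\delta)$ be the least number of cycles in which a converter with at most $H$ components resolves $n$ bits.

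**Corollary 10.** *For $n\ge2$, $H\ge5$ and $\delta\le1/100$,*

$$N_*(n,H,\delta)\asymp n+\frac{n^2}{H\log(1/\delta)},$$

*with constants that depend only on $A$ and $R$.*

*Proof.* Counting gives $N_*\ge n/2$. Let $C$ be the constant in (2). If $n\ge2C\log(1/\delta)$, then (2) gives

$$N_*\ge\frac{n^2}{4C^2H\log(1/\delta)} .$$

Otherwise the second term in the statement is at most $2Cn$. This proves the lower bound.

For the upper bound, note that all amplifiers in Section II can be given the weights $(1,1,-1)$. We may therefore connect $H'=\lfloor(H-3)/2\rfloor$ amplifier–accumulator pairs in series, and perform $H'$ balancing steps per cycle. By Proposition 8, $O(n)$ digits suffice. Each of them takes $O(1+\mu/H')$ cycles, where $\mu=O(1+n/\log(1/\delta))$. ∎

Thus, for fixed $\delta$, conversion in linear time is possible exactly when the hardware grows at least linearly with the resolution.

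## V. Other Kinds of Gain Error

Two variations of the model show which of its features produce the rate $\exp(-\Theta(\sqrt N))$.

*Constant gains.* If the gains are unknown but do not change, then exponential accuracy returns, for small $\delta$. Three uses of one accumulator, starting from $0$, produce $g(a-b+c)$ exactly. One can therefore run (1) on the scaled values $ru_k$ and $ru_{k+1}$, storing $r$ in place of the reference $1$ and multiplying all three by $g$ in each step. To keep $r$ near $1$, the three values are occasionally passed through one and the same multiplier. This is the idea of reference refreshing [7]. So when the adders have parameters, robustness in the sense of [4] is compatible with exponential accuracy, while strong robustness is not.

*A separate gain for each input.* If every input of a summing amplifier has its own fluctuating gain, then the distortion does not tend to zero at all. Call a signal *inherited* if it is $x$, or the output of an accumulator whose exact input is inherited. Let $\lambda=1+\delta/3$, and take a run with input $1/\lambda$ and all gains equal to $1$. With gains chosen from $\{\lambda^{-2},\lambda^{-1},1,\lambda\}$, we can multiply all inherited signals by $\lambda$ and leave all other signals and all bits unchanged. The inputs $1/\lambda$ and $1$ are then indistinguishable, and the distortion is at least $\delta/8$ for every $N$.

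We have not determined the best constants in Corollary 10. Our lower bound also concerns a single held sample. We do not know whether it extends to oversampled conversion of a time-varying bandlimited signal, whose samples satisfy linear relations of their own.

## References

[1] I. Daubechies, R. A. DeVore, C. S. Güntürk and V. A. Vaishampayan, "A/D conversion with imperfect quantizers," *IEEE Trans. Inf. Theory*, vol. 52, 2006.

[2] D. Jiménez and Y. Wang, "The βα-encoders for robust A/D conversion," *Acta Appl. Math.*, vol. 107, 2009.

[3] I. Daubechies and Ö. Yılmaz, "Robust and practical analog-to-digital conversion with exponential precision," *IEEE Trans. Inf. Theory*, vol. 52, 2006.

[4] I. Daubechies, C. S. Güntürk, Y. Wang and Ö. Yılmaz, "The golden ratio encoder," *IEEE Trans. Inf. Theory*, vol. 56, 2010; arXiv:0809.1257.

[5] R. Ward, "On robustness properties of beta encoders and golden ratio encoders," *IEEE Trans. Inf. Theory*, vol. 54, 2008; arXiv:0806.1083.

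[6] P. W. Li, M. J. Chin, P. R. Gray and R. Castello, "A ratio-independent algorithmic analog-to-digital conversion technique," *IEEE J. Solid-State Circuits*, vol. 19, 1984.

[7] C.-C. Shih and P. R. Gray, "Reference refreshing cyclic analog-to-digital and digital-to-analog converters," *IEEE J. Solid-State Circuits*, vol. 21, 1986.

[8] A. R. Calderbank and I. Daubechies, "The pros and cons of democracy," *IEEE Trans. Inf. Theory*, vol. 48, 2002.

[9] F. Krahmer and R. Ward, "Lower bounds for the error decay incurred by coarse quantization schemes," *Appl. Comput. Harmon. Anal.*, vol. 32, 2012; arXiv:1004.3517.

[10] J. Demmel, I. Dumitriu, O. Holtz and P. Koev, "Accurate and efficient expression evaluation and linear algebra," *Acta Numerica*, vol. 17, 2008.

[11] A. Carbery and J. Wright, "Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\mathbb R^n$," *Math. Res. Lett.*, vol. 8, 2001.

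[12] J. H. Wilkinson, *Rounding Errors in Algebraic Processes*, Prentice-Hall, 1963.
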